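\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Carl}{\psi^{\mathrm{Carl}}}
\DeclareMathOperator{\Gal}{Gal}
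\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\title[Cyclicity of Drinfeld modules up to the square-root barrier]
{Cyclicity of Drinfeld modules in arithmetic progressions up to the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a Drinfeld $\F_q[T]$-module over $\F_q(T)$ of rank $r\geq2$, with geometric endomorphism ring of rank $\rho$. We count the primes $\fp\equiv\fa\pmod\ft$ of degree $x$ such that $\phi(\F_\fp)$ has fewer than $r$ cyclic components. For $\deg\ft\leq x/2$ we obtain the error term
$q^{x/2+(\rho/r^2)(x/2-\deg\ft)+o(x)}$.
When $\rho=1$ and $\ft$ is fixed, the error exponent is thus $\frac12+\frac1{2r^2}$. In rank $2$ this lowers the known exponent from $5/6$ to $5/8$.

We also show that the density of these primes is either zero or $\gg_\phi q^{-\deg\ft}$. It follows that the asymptotic formula holds with a power saving for all $\deg\ft\leq(\frac12-\varepsilon)x$, with no hypothesis on $q$, $\phi$ or $\ft$. This is the range that the Riemann hypothesis gives for the primes themselves. The main tool is a two-variable version of the Stepanov--Bombieri method.
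\end{abstract}

\maketitle

\section{Introduction and statement of results}

How often is the group of points of an elliptic curve modulo a prime cyclic? Serre \cite{Serre} answered this under the generalized Riemann hypothesis (GRH), by sieving out the primes that split completely in some division field. Small division fields are handled by the Chebotarev density theorem. The quality of the error term depends on what can be said about the large ones.

The same is true for Drinfeld modules, where the Riemann hypothesis is a theorem of Weil. Jha, Saha and Vatwani \cite{JSV} recently treated the cyclicity problem for Drinfeld modules with the primes confined to an arithmetic progression. We give a new estimate for the contribution of the large division fields, and use it to improve both their error term and their range of moduli.

\subsection{Notation and setup}
Put $A=\F_q[T]$ and $K=\F_q(T)$, and let $\tau$ be the $q$-th power map. The letters $\fm,\fn,\ft$ stand for monic elements of $A$, and $\fp,\fl$ for primes, that is, monic irreducibles. We write $|\fm|=q^{\deg\fm}$. The M\"obius function, the Euler function and the number of distinct prime factors are denoted by $\mu_q$, $\varphi$ and $\omega$. The number of primes of degree $x$ is $\pi(x)$.

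Fix a Drinfeld $A$-module $\phi$ over $K$ of rank $r\geq2$,
\[
\phi_T=T+g_1\tau+\cdots+g_{r-1}\tau^{r-1}+\Delta\tau^r,\qquad \Delta\neq0.
\]
After an isomorphism over $K$, which affects none of our statements, the coefficients lie in $A$. Let $\rho$ be the $A$-rank of $\End_{\overline K}(\phi)$; it divides $r$. The Carlitz module is given by $\Carl_T=T+\tau$.

At a prime $\fp$ of good reduction, $\phi$ makes $\F_\fp=A/\fp A$ into an $A$-module $\phi(\F_\fp)$, which is a sum of at most $r$ cyclic modules. For $\fa\in(A/\ft A)^*$, let $\pi_\phi(x;\ft,\fa)$ be the number of primes $\fp\equiv\fa\pmod\ft$ of degree $x$ and good reduction for which $r-1$ cyclic modules suffice.

\subsection{Summary of results}
Theorem 1.1 of \cite{JSV} is an asymptotic formula for $\pi_\phi(x;\ft,\fa)$. For fixed $\ft$, error terms in this problem have the shape $q^{\vartheta x+o(x)}$, with the following values of $\vartheta$.
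\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & $r=2$ & $r=3$ & $r\geq4$\\ \hline
Kuo--Liu \cite{KL} ($\ft=1$, $\rho=1$) and \cite{JSV} & $5/6$ & $19/24$ & $\frac12+\frac1r$\\
Virdol \cite{Virdol} ($\ft=1$) & $5/6$ & $3/4$ & $\frac12+\frac1{r+1}$\\
Theorem \ref{thm:main}, worst case $\rho=r$ & $3/4$ & $2/3$ & $\frac12+\frac1{2r}$\\
Theorem \ref{thm:main}, generic case $\rho=1$ & $5/8$ & $5/9$ & $\frac12+\frac1{2r^2}$
\end{tabular}
\end{center}

For growing moduli, \cite[Theorem 1.2]{JSV} gives a power saving when $\deg\ft\leq(\lambda_r-\varepsilon)x$, where $\lambda_2=\frac15$, $\lambda_3=\frac5{22}$ and $\lambda_r=\frac12-\frac1r$ for $r\geq4$. That result assumes that $q>2$, that $\rho=1$, that the determinant of $\phi$ is the Carlitz module, that $\ft$ avoids certain primes, and that the relevant extensions are geometric. Theorem \ref{thm:range} replaces every $\lambda_r$ by $\frac12$ and removes all five assumptions.

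The proof rests on a single polynomial $F\in\F_q[T,z]$ that accounts for all large division fields at once. Suppose for simplicity that $\ft=1$ and $\rho=1$. We construct $F\neq0$, of degree about $q^{x/2}$ in $T$ and about $q^{x/(2r^2)}$ in $z$, that lies in the ideal $(\fp(T),\fl(z))$ whenever a prime $\fp$ of degree $x$ splits completely in $K(\phi[\fl])$. The vanishing is a formal identity, valid for every $\fl$. The nonvanishing needs to be checked only modulo one prime $\fl_0(z)$, which we choose so that $[K(\phi[\fl_0]):K]\asymp q^{x/2}$. Since the zeros in question are permuted by $z\mapsto z^q$, B\'ezout's theorem essentially bounds the number of pairs $(\fp,\fl)$ with $\fl$ large by the product of the two degrees of $F$.

\subsection{Statement of results}
Set
\[
L_{\fm,\ft}=K(\phi[\fm])K(\Carl[\ft]),\qquad n_{\fm,\ft}=[L_{\fm,\ft}:K],\qquad r_{\fm,\ft}=[L_{\fm,\ft}\cap\Fbar:\F_q].
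\]
At most one element of $\Gal(L_{\fm,\ft}/K)$ is trivial on $\phi[\fm]$ and acts as $\Carl_\fa$ on $\Carl[\ft]$. We call it $\nu_{\fm,\ft}$. Put $\delta_\fm=r_{\fm,\ft}/n_{\fm,\ft}$ if $\nu_{\fm,\ft}$ exists and induces $\tau^x$ on $L_{\fm,\ft}\cap\Fbar$, and put $\delta_\fm=0$ otherwise. The density defined in \cite{JSV} is
\begin{equation}\label{eq:density}
\delta_{\phi,\ft,\fa}(x)=\sum_\fm\mu_q(\fm)\,\delta_\fm .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\phi$ be any Drinfeld $A$-module over $K$ of rank $r\geq2$. For all monic $\ft$, all $\fa\in(A/\ft A)^*$ and all integers $x\geq\max\{2,\deg\ft\}$,
\[
\pi_\phi(x;\ft,\fa)=\delta_{\phi,\ft,\fa}(x)\,\pi(x)
+O_\phi\bigg(x^{r^2}\,2^{\omega(\ft)}\,q^{x/2}\Big(1+\frac{q^{x/2}}{\varphi(\ft)}\Big)^{\rho/r^2}\bigg).
\]
\end{theorem}

Both $x^{r^2}2^{\omega(\ft)}$ and $|\ft|/\varphi(\ft)$ are $q^{o(x)}$, uniformly for $\deg\ft\leq x$.

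\begin{theorem}\label{thm:range}
Let $\phi$ be as above and let $x$ be sufficiently large in terms of $\phi$. The following hold uniformly in $\ft$ and $\fa\in(A/\ft A)^*$.
\begin{enumerate}
\item[(i)] Fix $\varepsilon>0$ and $0<\eta<(1-\rho/r^2)\varepsilon$. If $\deg\ft\leq(\frac12-\varepsilon)x$, then
\[
\pi_\phi(x;\ft,\fa)=\delta_{\phi,\ft,\fa}(x)\,\pi(x)\big(1+O_{\phi,\varepsilon,\eta}(q^{-\eta x})\big).
\]
\item[(ii)] There is a constant $C=C(\phi)$ such that the same formula holds with relative error $O_\phi(1/x)$ whenever
\[
\deg\ft\leq\frac x2-\begin{cases}C(\log x)^2&\text{if }r=\rho=2,\\ C\log x&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

To pass from Theorem \ref{thm:main} to Theorem \ref{thm:range}, we need to know that the density cannot be positive and very small.

\begin{theorem}\label{thm:positive}
There is a square-free monic $N\in A$, depending only on $\phi$, with the following property. Suppose that some element of $\Gal(L_{N,\ft}/K)$ induces $\tau^x$ on the constants, acts as $\Carl_\fa$ on $\Carl[\ft]$, and is nontrivial on $\phi[\fl]$ for every $\fl\mid N$. Then $\delta_{\phi,\ft,\fa}(x)\gg_\phi1/|\ft|$. If there is no such element, then $\delta_{\phi,\ft,\fa}(x)=0$, and also $\pi_\phi(x;\ft,\fa)=0$ provided that $x>\deg(N\Delta)$.
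\end{theorem}

\begin{corollary}\label{cor:least}
Suppose that $\phi(\F_\fp)$ has at most $r-1$ cyclic components for infinitely many primes $\fp\equiv\fa\pmod\ft$. Then the least such prime satisfies $|\fp|\ll_{\phi,\varepsilon}|\ft|^{2+\varepsilon}$ for every $\varepsilon>0$.
\end{corollary}

\begin{remark}
For fixed $\ft$ one expects the error term to be $q^{x/2+o(x)}$, and we do not prove this. There are $\gg q^{\rho x/(2r^2)}$ square-free $\fm$ with $n_{\fm,1}\leq q^{x/2}$. For each of them, the Riemann hypothesis determines the number of split primes only to within about $q^{x/2}$. Up to a power of $x$, the bound in Theorem \ref{thm:main} is the sum of these errors. To lower the exponent by this sieve, one would have to improve on the Riemann hypothesis on average over $\fm$.
\end{remark}

Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:prelim} collects the tools we need. The polynomial $F$ is constructed in Section \ref{sec:aux}. Theorems \ref{thm:main} and \ref{thm:range} are deduced in Sections \ref{sec:main} and \ref{sec:range}. Section \ref{sec:positive} contains the proofs of Theorem \ref{thm:positive}, which uses only Section \ref{sec:prelim}, and of Corollary \ref{cor:least}.

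\section{Surrounding literature}\label{sec:lit}

\subsection{Cyclicity of elliptic curves}
Under GRH, Cojocaru and Murty \cite{CM} counted the primes $p\leq X$ of cyclic reduction with error $X^{5/6+o(1)}$ for curves without complex multiplication, and $X^{3/4+o(1)}$ for curves with multiplication by a maximal order. They reached $7/10$ in place of $5/6$ by assuming also Artin's holomorphy conjecture and a pair correlation conjecture. Akbal and G\"ulo\u{g}lu \cite{AG} obtained asymptotic formulas in arithmetic progressions.

\subsection{Cyclicity of Drinfeld modules}
The problem was first solved by Kuo and Liu \cite{KL}, for $\rho=1$. Cojocaru and Shulman \cite{CS2} and Virdol \cite{Virdol} allowed general endomorphism rings. These papers work over finite extensions of $K$, which we do not consider. In rank $2$, for odd $q$ and complex multiplication by a maximal order, Cojocaru and Shulman \cite{CS1} obtained the error term $O(q^{3x/4}\log x)$ when $\ft=1$. In that case Theorem \ref{thm:main} gives the same exponent, and what is new is the dependence on $\ft$.

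The main term \eqref{eq:density} and the Chebotarev estimate for the fields $L_{\fm,\ft}$ are taken from \cite{JSV}. Theorem \ref{thm:positive} is a uniform variant of the positivity criterion \cite[Theorem 1.4]{JSV}, which builds on work of Milner and Shotton \cite{MS}. The large division fields are treated in \cite{JSV} through divisibility properties of the characteristic polynomial of Frobenius. This is the step that we replace.

\subsection{Auxiliary polynomials}
The method goes back to Stepanov \cite{Stepanov}. We use it in the form given by Bombieri \cite{Bombieri}, and Lemma \ref{lem:bombieri} is essentially his injectivity lemma. That the method can succeed where Weil's bound is too weak is known, for example, from Heath-Brown and Konyagin \cite{HBK}. The second variable $z$ comes from Anderson's $t$-motives \cite{Anderson}. Excluding large prime divisors by a condition of codimension two is in the spirit of the sieve of Ekedahl and Poonen (see \cite{Poonen}). Lemma \ref{lem:bezout} is a quantitative form of the principle, familiar from Drinfeld's work on shtukas, that a curve stable under a partial Frobenius map is horizontal or vertical.

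\section{Notation and preliminaries}\label{sec:prelim}

From now on, implied constants and $c,c_1,c_2,c_3$ depend only on $\phi$ (and hence on $q$) unless otherwise indicated. Unmarked tensor products are over $\F_q$. The constant field of a finite extension $L/K$ is $\F_L$, and the integral closure of $A$ in $L$ is $\cO_L$. We put
\[
\kappa=r^2/\rho .
\]
This is an integer with $r\leq\kappa\leq r^2$, and $\kappa=2$ only if $r=\rho=2$. We recall that $q^y/2\leq y\pi(y)\leq q^y$ for $y\geq1$.

\subsection{Artin symbols and the Chebotarev density theorem}
Let $x>\deg\Delta$. Denote by $\cS_\fm$ the set of primes $\fp\nmid\fm$ of degree $x$ with $\fp\equiv\fa\pmod\ft$ that split completely in $K(\phi[\fm])$, and put $\pi_\fm=\#\cS_\fm$.

For $\fp\nmid\fm\Delta$, complete splitting in $K(\phi[\fm])$ means that all $|\fm|^r$ roots of $\phi_\fm$ modulo $\fp$ lie in $\F_\fp$. In particular, $\pi_\fm=0$ if $\deg\fm>x/r$. For $\fp\in\cS_1$, let $\fr_\fp$ be the product of the primes $\fl$ with $\fp\in\cS_\fl$. Then $\deg\fr_\fp\leq x/r$, and for square-free $\fm$ we have $\fp\in\cS_\fm$ if and only if $\fm\mid\fr_\fp$. By \cite[Proposition 11]{KL},
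\begin{equation}\label{eq:criterion}
\pi_\phi(x;\ft,\fa)=\#\{\fp\in\cS_1:\fr_\fp=1\}.
\end{equation}
The Frobenius at a prime $\fp\nmid\ft$ acts on $\Carl[\ft]$ as $\Carl_\fp$. Hence a prime $\fp\in\cS_\fm$ is unramified in $L=L_{\fm,\ft}$, and the Frobenius at every prime above it is $\nu_{\fm,\ft}$. Thus
\begin{equation}\label{eq:frob}
g^{q^x}\equiv\nu_{\fm,\ft}(g)\pmod{\fp\cO_L}\qquad(g\in\cO_L,\ \fp\in\cS_\fm).
\end{equation}

\begin{lemma}[{\cite[Corollary 3.9, Lemma 3.12, Proposition 3.15]{JSV}}]\label{lem:cheb}
There is a positive integer $B=B(\phi)$ divisible by every $r_{\fm,\ft}$. Moreover,
\[
\pi_\fm=\delta_\fm\,\pi(x)+O\big((1+\deg\fm+\deg\ft)\,q^{x/2}/x\big).
\]
\end{lemma}

This is the effective Chebotarev density theorem \cite[Proposition 6.4.8]{FJ} combined with Gardeyn's genus bound \cite[Corollary 7]{Gardeyn}. We apply it only when $\deg\fm\ft\ll x$, so that the error is $O(q^{x/2})$.

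\subsection{Degrees of division fields}\label{subsec:degrees}
Let $\cE=\End_{\overline K}(\phi)$. We use the basic facts on $\cE$ from \cite[Section 4.7]{Goss}. Choose a finite separable extension $K'/K$ over which all endomorphisms are defined, and which contains $\F_{q^B}$ and a $(q-1)$-th root of $(-1)^{r-1}\Delta$. The constant term embeds $\cE$ in $K'$, so $\cE$ is an order in a separable extension of $K$ of degree $\rho$.

By the Weil pairing \cite{Heiden}, the determinant of the Tate module $T_\fl(\phi)$ is the Tate module of the rank $1$ module $T+(-1)^{r-1}\Delta\tau$, which is isomorphic to $\Carl$ over $K'$. So $\Gal(K^{\mathrm{sep}}/K')$ acts on $T_\fl(\Carl)$ through its determinant on $T_\fl(\phi)$.

Let $C_\fl$ be the centralizer of $\cE$ in $\GL(T_\fl(\phi))$. Pink and R\"utsche \cite[Theorem 0.2]{PR} proved that the image $\cG$ of $\Gal(K^{\mathrm{sep}}/K')$ in $\prod_\fl C_\fl$ is open. We may therefore fix a square-free monic $N$, divisible by the primes of degree $1$ and by the primes dividing the discriminant of $\cE$, such that
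\begin{equation}\label{eq:open}
\cG=\cG_N\times\prod_{\fl\nmid N}C_\fl\quad\text{for some subgroup }\cG_N\subseteq\prod_{\fl\mid N}C_\fl .
\end{equation}
For $\fl\nmid N$, put $H_\fl=\{g\in C_\fl:\det g\equiv1\bmod\ft A_\fl\}$, where $A_\fl$ is the completion of $A$ at $\fl$. Let $b(\fl)$ be the order of the image of $H_\fl$ in $\GL(\phi[\fl])$. For $\fl\mid N$, put $b(\fl)=1$. Extend $b$ multiplicatively to square-free polynomials. Note that $b$ depends on $\ft$.

\begin{lemma}\label{lem:degree}
For square-free $\fm$ we have $n_{\fm,\ft}\asymp\varphi(\ft)\,b(\fm)$. For $\fl\nmid N$,
\[
(|\fl|-1)^\kappa\leq b(\fl)\leq|\fl|^\kappa\quad\text{if }\fl\nmid\ft,\qquad\qquad
b(\fl)\geq(|\fl|-1)^{\kappa-1}\quad\text{if }\fl\mid\ft .
\]
\end{lemma}

\begin{proof}
We have $n_{\fm,\ft}\asymp[K'L_{\fm,\ft}:K']$ and $[K'(\Carl[\ft]):K']\asymp\varphi(\ft)$. The Galois group of $K'L_{\fm,\ft}$ over $K'(\Carl[\ft])$ is the image modulo $\fm$ of $\{g\in\cG:\det g\equiv1\bmod\ft\}$. By \eqref{eq:open}, this last group is the product of $\prod_{\fl\nmid N}H_\fl$ and a subgroup of $\cG_N$. Its image therefore has order $\asymp b(\fm)$. This proves the first claim.

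For $\fl\nmid N$, the ring $\cE_\fl=\cE\otimes_AA_\fl$ is a product of unramified extensions of $A_\fl$, and $T_\fl(\phi)$ is free of rank $r/\rho$ over it. So $C_\fl=\GL_{r/\rho}(\cE_\fl)$, and the determinant over $A_\fl$ is the norm of the determinant over $\cE_\fl$. The norm maps $\cE_\fl^*$ onto $A_\fl^*$ and $1+\fl\cE_\fl$ onto $1+\fl A_\fl$. Hence $b(\fl)$ is the order of $\GL_{r/\rho}(\cE/\fl\cE)$ if $\fl\nmid\ft$, and is this order divided by $|\fl|-1$ if $\fl\mid\ft$. The order is $|\fl|^\kappa$ times a product of at most $r\leq\kappa$ factors, each lying in $[1-1/|\fl|,1]$.
\end{proof}

In particular,
\begin{equation}\label{eq:delta-m}
\delta_\fm\ll\frac1{\varphi(\ft)b(\fm)}\qquad(\fm\text{ square-free}),
\end{equation}
and \eqref{eq:density} converges absolutely.

For square-free $\fn$, let $G_\fn(x)$ be the set of elements of $\Gal(L_{\fn,\ft}/K)$ that induce $\tau^x$ on the constants. It has $n_{\fn,\ft}/r_{\fn,\ft}$ elements. For $\fm\mid\fn$, restriction maps $G_\fn(x)$ onto $G_\fm(x)$ with fibres of equal size. As in \cite[Section 4.1]{JSV}, inclusion-exclusion shows that
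\begin{equation}\label{eq:partial}
\delta^{(\fn)}\coloneqq\sum_{\fm\mid\fn}\mu_q(\fm)\delta_\fm
\end{equation}
is the proportion of elements of $G_\fn(x)$ that act as $\Carl_\fa$ on $\Carl[\ft]$ and nontrivially on $\phi[\fl]$ for all $\fl\mid\fn$. As more primes are included in $\fn$, this proportion decreases to $\delta_{\phi,\ft,\fa}(x)$. Thus
\begin{equation}\label{eq:trivial}
0\leq\delta_{\phi,\ft,\fa}(x)\leq\delta_1\ll1/\varphi(\ft).
\end{equation}

\subsection{Frobenius matrices}
Let $z$ be a new variable. For an $\F_q$-algebra $\Lambda$, we let $\tau$ act on $\Lambda[z]$ by raising coefficients to the $q$-th power and fixing $z$. We let $\iota$ act by $z\mapsto z^q$, fixing $\Lambda$. These endomorphisms commute, and they descend to $\Lambda[z]/(\fl(z))$. Galois automorphisms act on coefficients. Put
\[
\Phi=\begin{pmatrix}
0&1&&\\ \vdots&&\ddots&\\ 0&&&1\\
(z-T)/\Delta&-g_1/\Delta&\cdots&-g_{r-1}/\Delta
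\end{pmatrix},\qquad
\Pi_k=\tau^{k-1}(\Phi)\cdots\tau(\Phi)\,\Phi .
\]
Then $\Pi_{w+s}=\tau^s(\Pi_w)\Pi_s$. Both $\Delta\Phi$ and $(z-T)\Phi^{-1}$ have entries in $\F_q[T,z]$, of degree at most $1$ in $z$. So if $\Delta_k=\prod_{i<k}\Delta^{q^i}$ and $e_k=\prod_{i<k}(z-T^{q^i})$, then
\begin{equation}\label{eq:degrees}
\Delta_k,\ e_k,\ \Delta_k\Pi_k,\ e_k\Pi_k^{-1}\ \text{ are polynomial, with }\deg_T\ll q^k\text{ and }\deg_z\leq k.
\end{equation}
The next lemma is standard in the theory of $t$-motives. We include a proof because we need the shape of the entries.

\begin{lemma}\label{lem:Psi}
Let $\Lambda$ be a field and an $A$-algebra in which $\Delta\fl\neq0$, and suppose that $\Lambda$ contains the set $\phi[\fl]$ of all roots of $\phi_\fl$. Put $\F=\F_q[z]/(\fl(z))$ and $R=\Lambda\otimes\F$. There is $\Psi\in\GL_r(R)$ such that
\begin{enumerate}
\item[(i)] $\tau^k(\Psi)=\Pi_k\Psi$ for all $k\geq1$;
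\item[(ii)] each entry of $\Psi$ is a sum of terms $\lambda^{q^i}z^j$ with $\lambda\in\phi[\fl]$ and $0\leq i<r$;
\item[(iii)] $\sigma(\Psi)=\Psi\,\xi(\sigma)$ for every $A$-automorphism $\sigma$ of $\Lambda$, where $\xi(\sigma)\in\GL_r(\F)$ is the matrix of $\sigma$ on $\phi[\fl]$, and $A/\fl A$ is identified with $\F$ by $T\mapsto z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=\deg\fl$ and write $(\fl(T)-\fl(z))/(T-z)=\sum_{j<y}l_j(T)z^j$, so that $l_{y-1}=1$. For $\lambda\in\phi[\fl]$, put $f_\lambda=\sum_j\phi_{l_j}(\lambda)z^j\in R$. Then $(\phi_T-z)f_\lambda=\phi_\fl(\lambda)-\fl(z)\lambda=0$. Hence $f_{\phi_T(\lambda)}=\phi_T(f_\lambda)=zf_\lambda$, and $\lambda\mapsto f_\lambda$ is $\F$-linear. Choose a basis $\lambda_1,\dots,\lambda_r$ of $\phi[\fl]$ over $A/\fl A$, and let $\Psi=(\tau^if_{\lambda_k})_{0\leq i<r,\,1\leq k\leq r}$. The equation $\phi_T(f_\lambda)=zf_\lambda$ gives $\tau(\Psi)=\Phi\Psi$, and (i)--(iii) follow.

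Suppose that $\Psi$ is not invertible. Since $R$ is a product of fields, there are $v_i=\sum_{j<y}v_{ij}z^j\in R$, not all zero, with $\sum_{i<r}v_i\tau^if_\lambda=0$ for every $\lambda\in\phi[\fl]$. Then $P=\sum_{i,j}v_{ij}\tau^i\phi_{T^j}\in\Lambda\{\tau\}$ kills $f_\lambda$, and so kills its coefficient $\lambda$. The terms $\tau^i\phi_{T^j}$ have the distinct degrees $i+rj<ry$. So $P$ is nonzero and cannot have $q^{ry}$ roots, a contradiction.
\end{proof}

If $\fp\in\cS_\fl$, we may take $\Lambda=\F_\fp$. Then $\tau^x(\Psi)=\Psi$, and therefore
\begin{equation}\label{eq:split}
\Pi_x\equiv I\pmod{(\fp(T),\fl(z))}\qquad(\fp\in\cS_\fl).
\end{equation}

\subsection{Some useful bounds}
For a finite Galois extension $L/K$ and an integer $h\geq0$, let $\cO_L(h)$ be the Riemann--Roch space of $h$ times the polar divisor of $T$. We have $\cO_L(h)\cO_L(h')\subseteq\cO_L(h+h')$, and $\Tr_{L/K}$ maps $\cO_L(h)$ to polynomials of degree at most $h$. A divisor of degree $d\geq0$ has at most $d+1$ independent sections over $\F_L$, so
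\begin{equation}\label{eq:dim}
\dim_{\F_q}\cO_L(h)\leq(h+1)[L:K].
\end{equation}

\begin{lemma}\label{lem:small}
There is a positive integer $c$ such that
\begin{enumerate}
\item[(i)] $\Delta\lambda\in\cO_L(c)$ for every torsion point $\lambda\in L$ of $\phi$;
\item[(ii)] the field $L=L_{\fm,\ft}$ is spanned over $K$ by $\cO_L(c\deg\fm\ft)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a finite place. If $|\lambda|_v>|\Delta|_v^{-1}$, then the leading term of $\phi_T(\lambda)$ dominates and $|\phi_T(\lambda)|_v>|\lambda|_v$. The orbit of $\lambda$ under $\phi_T$ is then infinite, so $\lambda$ is not torsion. At an infinite place, normalized by $|T|_v=q$, the same happens once $|\lambda|_v$ exceeds a constant depending on $\phi$. This proves (i).

Let $\lambda_1,\dots,\lambda_{r\deg\fm}$ be an $\F_q$-basis of $\phi[\fm]$. Each $\phi_T(\lambda_i)$ is an $\F_q$-linear combination of the $\lambda_j$. So $\lambda_i^{q^r}$ is a polynomial over $K$ in the $\lambda_j$ of degree less than $q^r$. By induction on the total degree, $K(\phi[\fm])$ is spanned over $K$ by the monomials in the $\Delta\lambda_i$ with all exponents less than $q^r$. The same arguments apply to $\Carl$. Multiplying the two spanning sets and enlarging $c$ gives (ii).
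\end{proof}

\begin{lemma}\label{lem:bombieri}
Let $\Omega/K$ be Galois of degree $n$, and let $\F/\F_q$ be a finite extension. Suppose that $\F_\Omega\subseteq\F_{q^w}$ and $q^w>hn$. If $a_k\in\cO_\Omega(h)\otimes\F$ and $b_k\in\Omega\otimes\F$ satisfy $\sum_ka_k\tau^w(b_k)=0$, then
\[
\sum_ka_k\,\sigma(b_k)=0\qquad\text{for all }\sigma\in\Gal(\Omega/K\F_\Omega).
\]
Here $\tau$ and $\sigma$ act on the first factor only.
\end{lemma}

\begin{proof}
The claim is an inclusion between the kernels of two linear maps, each obtained by extension of scalars from an $\F_q$-linear map $\cO_\Omega(h)\otimes\Omega\to\Omega$. So we may take $\F=\F_q$. Both $ab^{q^w}$ and $a\sigma(b)$ are $\F_\Omega$-bilinear in $(a,b)$. We may therefore assume that the $a_k$ are linearly independent over $\F_\Omega$, and hence over $\Fbar$. We show that all $b_k$ then vanish.

Let $v$ be the normalized valuation at a finite place of $\Omega\Fbar$. The $\Fbar$-span of the $a_k$ has a basis $(a_k')$ with distinct valuations. These valuations lie in $[0,hn]$, because $a_k'$ has at most $hn$ poles, all at infinite places. So they are distinct modulo $q^w$. The relation becomes $\sum_ka_k'(b_k')^{q^w}=0$, where $(b_k')$ is obtained from $(b_k)$ by an invertible matrix over $\Fbar$. The nonzero terms of this sum have distinct valuations, so there are none.
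\end{proof}

\begin{lemma}\label{lem:bezout}
Let $F\in\F_q[T,z]$ be nonzero. Let $\mathcal P$ be the set of pairs of primes $(\fp,\fl)$ such that $F\in(\fp(T),\fl(z))$, but neither $\fp(T)$ nor $\fl(z)$ divides $F$. Then
\[
\sum_{(\fp,\fl)\in\mathcal P}\deg\fp\leq(q+1)\deg_TF\,\deg_zF.
\]
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_k$ be the distinct irreducible factors of $F$ over $\Fbar$ that involve both variables. Put $u_i=\deg_TG_i$ and $v_i=\deg_zG_i$. The map $(\theta,\zeta)\mapsto(\theta,\zeta^q)$ is a homeomorphism of the affine plane over $\Fbar$. Hence $G_j(T,z^q)$ is a power of an irreducible polynomial, whose degrees in $z$ and $T$ have ratio $qv_j/u_j$. If $v_j/u_j\geq v_i/u_i$, it follows that $G_i(T,z)$ and $G_j(T,z^q)$ are coprime. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, they have at most $qu_iv_j+u_jv_i$ common zeros. The union $X$ of these sets of common zeros, over all such $(i,j)$, has at most $(q+1)\deg_TF\deg_zF$ elements.

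Let $(\fp,\fl)\in\mathcal P$ and let $\theta$ be a root of $\fp$. For each root $\zeta$ of $\fl$ we have $F(\theta,\zeta)=0$. Neither $T-\theta$ nor $z-\zeta$ divides $F$, since $F$ is defined over $\F_q$. So $G_i(\theta,\zeta)=0$ for some $i$. Among all such pairs $(\zeta,i)$, choose one with $v_i/u_i$ minimal. As $\zeta^q$ is also a root of $\fl$, we have $G_j(\theta,\zeta^q)=0$ for some $j$, and $v_j/u_j\geq v_i/u_i$ by minimality. Thus $(\theta,\zeta)\in X$. This point determines $\fp$, $\fl$ and $\theta$, and the lemma follows.
\end{proof}

\section{The auxiliary polynomial}\label{sec:aux}

\begin{proposition}\label{prop:aux}
Let $x>\deg\Delta$, let $\fl_0\nmid\fm$ be a prime, and suppose that $\fm$, $\ft$ and $\fl_0$ have degree at most $x$. Put $n=n_{\fm\fl_0,\ft}$. There is a nonzero $F\in\F_q[T,z]$ with
\[
\deg_TF\ll x^2\Big(n+\frac{q^x}n\Big),\qquad\deg_zF\ll x\,|\fl_0|,
\]
such that $F\in(\fp(T),\fl(z))$ for every prime $\fl$ and every $\fp\in\cS_\fm\cap\cS_\fl$.
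\end{proposition}

The proof occupies this section. We may assume that $\nu=\nu_{\fm,\ft}$ exists, since otherwise $\cS_\fm$ is empty and $F=1$ will do. Write
\[
L=L_{\fm,\ft},\qquad n_L=[L:K],\qquad\Omega=L_{\fm\fl_0,\ft},\qquad y=\deg\fl_0,\qquad W=\cO_L(2cx).
\]
By Lemma \ref{lem:small}, $W$ spans $L$ over $K$.

\subsection{Two families of polynomials}
Let $D=r^2(q-1)$. Let $\cH$ be the set of monomials $M(X_0,\dots,X_{y-1})$ in the entries of $y$ matrices of size $r\times r$ that have degree at most $D$ in the entries of each $X_j$. For a matrix $X$ and a scalar $u$, write
\[
M[X]=M(X,\iota X,\dots,\iota^{y-1}X),\qquad[u]=\prod_{j<y}(\iota^ju)^D .
\]
Then $[u]M[X]$ is a product of $Dy$ factors. For each $j$ there are $D$ of them, each equal to $\iota^ju$ or to an entry of $\iota^j(uX)$.

Let $x=w+s$, with positive integers $w$ and $s$ to be chosen. For $f,g\in W$ and $M\in\cH$, define
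\begin{align*}
\alpha(f,g,M)&=f\,g^{q^w}\,[\Delta_w]\,M[\Pi_w],\\
\beta(f,g,M)&=f^{q^s}\,\nu(g)\,[e_s]\,M[\Pi_s^{-1}].
\end{align*}
By \eqref{eq:degrees}, both lie in $\cO_L[z]$. Their degrees in $z$ are at most $Dx(1+q+\dots+q^{y-1})$, and so at most
\[
V\coloneqq r^2xq^y.
\]
Since $y\leq x$, the coefficients of $\alpha$ lie in $\cO_L(c_1xq^w)$ and those of $\beta$ lie in $\cO_L(c_1xq^s)$, for a suitable integer $c_1$.

\begin{lemma}\label{lem:vanish}
Let $\alpha_i$ and $\beta_i$ be attached to triples $(f_i,g_i,M_i)$. Suppose that $P_i\in\F_q[z]$ satisfy $\sum_iP_i\beta_i=0$. Then $\sum_iP_i\alpha_i$ lies in the ideal $(\fp(T),\fl(z))$ of $\cO_L[z]$ whenever $\fp\in\cS_\fm\cap\cS_\fl$.
\end{lemma}

\begin{proof}
We work in $\cO_L[z]/(\fp(T),\fl(z))$. Since $\cO_L/\fp\cO_L$ is a product of finite fields, $\tau$ and $\iota$ induce automorphisms of this ring. The element $\Delta$ is a unit. So is $z-T$, because it divides $\fl(T)-\fl(z)$ and $\fl\neq\fp$. By \eqref{eq:split} we have $\tau^s(\Pi_w)=\Pi_s^{-1}$, and by \eqref{eq:frob} we have $\tau^s(g_i^{q^w})=\nu(g_i)$. Hence
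\[
[e_s]\,\tau^s(\alpha_i)=\tau^s([\Delta_w])\,\beta_i .
\]
As $\tau$ fixes the $P_i$, we get $[e_s]\,\tau^s(\sum_iP_i\alpha_i)=0$. The lemma follows because $[e_s]$ is a unit and $\tau$ is injective.
\end{proof}

\subsection{Linear independence}

\begin{lemma}\label{lem:rank}
There is a constant $c_2$ with the following property. If $B\mid w$ and $q^w\geq c_2xn$, then among the $\alpha(f,g,M)$ there are at least $n_Ln/B^2$ elements that are linearly independent over $\F_q[z]$.
\end{lemma}

\begin{proof}
Put $\F=\F_q[z]/(\fl_0(z))$ and $R=\Omega\otimes\F$. A nontrivial relation over $\F_q[z]$, divided by a suitable power of $\fl_0(z)$, reduces to a nontrivial relation over $\F$ in $R$. So it is enough to find elements whose images in $R$ are independent over $\F$. Let $\Psi\in\GL_r(R)$ and $\xi$ be given by Lemma \ref{lem:Psi}. Put $\Gamma=\Gal(\Omega/K\F_\Omega)$, so that $|\Gamma|\geq n/B$.

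\emph{Step 1: choice of the elements.} We claim that the functions
\begin{equation}\label{eq:functions}
\sigma\longmapsto\sigma(g)\,M[\sigma(\Psi)\Psi^{-1}]\qquad(g\in W,\ M\in\cH)
\end{equation}
span the $R$-module of all functions $\Gamma\to R$. The span of $\cH$ is stable under linear substitutions in each $X_j$, and $\xi(\sigma)=\Psi^{-1}\cdot\sigma(\Psi)\Psi^{-1}\cdot\Psi$. So the span of \eqref{eq:functions} contains all the functions $\sigma\mapsto\sigma(g)M[\xi(\sigma)]$.

Fix $\sigma_0\in\Gamma$. Since $W$ contains a $K$-basis of $L$, the indicator function of the condition $\sigma|_L=\sigma_0|_L$ is an $L$-linear combination of the functions $\sigma\mapsto\sigma(g)$. On $\F$, the map $\iota$ is the $q$-th power map. Hence the indicator function of the condition $\xi(\sigma)=\xi(\sigma_0)$ is
\[
\prod_{1\leq i,k\leq r}\Big(1-\prod_{j<y}\big(\iota^j\xi(\sigma)_{ik}-\iota^j\xi(\sigma_0)_{ik}\big)^{q-1}\Big),
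\]
which is an $\F$-linear combination of the $M[\xi(\sigma)]$ by the choice of $D$. As $\Omega=L(\phi[\fl_0])$, the two conditions together say that $\sigma=\sigma_0$. This proves the claim.

An embedding $\F\to\Fbar$ gives a homomorphism $R\to\Omega\Fbar$. By the claim, we can choose $|\Gamma|$ pairs $(g_k,M_k)$ such that the images of the corresponding functions \eqref{eq:functions} are linearly independent over $\Omega\Fbar$. Since $\dim_{\F_q}W\geq n_L$, we can also choose at least $n_L/B$ elements $f_i\in W$ that are linearly independent over $\F_L$, and hence over $\Fbar$.

\emph{Step 2: the $\alpha(f_i,g_k,M_k)$ are independent.} Suppose that $\sum_{i,k}\gamma_{ik}\alpha(f_i,g_k,M_k)=0$ in $R$, with $\gamma_{ik}\in\F$. Cancelling $[\Delta_w]$ and using Lemma \ref{lem:Psi}(i), we obtain
\begin{equation}\label{eq:relation}
\sum_{i,k}\gamma_{ik}\,f_i\,\tau^w(g_k)\,M_k[\tau^w(\Psi)\Psi^{-1}]=0.
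\end{equation}
Let $u=\det(\Delta^{q^r}\Psi)$, a unit of $R$. By Lemma \ref{lem:Psi}(ii), Lemma \ref{lem:small}(i) and Cramer's rule, $u$ and the entries of $u\Psi^{-1}$ lie in $\cO_\Omega(h_0)\otimes\F$ with $h_0\ll1$. Expanding the products gives identities
\begin{equation}\label{eq:expand}
[u]\,M_k[X\Psi^{-1}]=\sum_{M\in\cH}a_{k,M}\,M[X]
\end{equation}
for all matrices $X$ over $R$, where the $a_{k,M}\in\cO_\Omega(Dyh_0)\otimes\F$ do not depend on $X$. So \eqref{eq:relation} becomes
\[
\sum_{i,k,M}\big(\gamma_{ik}f_ia_{k,M}\big)\,\tau^w\big(g_kM[\Psi]\big)=0 .
\]
The first factors lie in $\cO_\Omega(h)\otimes\F$ with $h=(2c+Dh_0)x$. If $c_2>2c+Dh_0$, Lemma \ref{lem:bombieri} allows us to replace $\tau^w$ by any $\sigma\in\Gamma$. Applying \eqref{eq:expand} with $X=\sigma(\Psi)$ and cancelling $[u]$, we find that
\[
\sum_k\Big(\sum_i\gamma_{ik}f_i\Big)\,\sigma(g_k)\,M_k[\sigma(\Psi)\Psi^{-1}]=0\qquad(\sigma\in\Gamma).
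\]
By the choice of the pairs $(g_k,M_k)$, each $\sum_i\gamma_{ik}f_i$ maps to $0$ in $\Omega\Fbar$. By the choice of the $f_i$, all $\gamma_{ik}$ vanish.
\end{proof}

\subsection{Proof of Proposition \ref{prop:aux}}
Put $c_3=\max\{c_2,4c_1B^2\}$, and let $w$ be the least positive multiple of $B$ with
\[
q^w\geq c_3\,x\,(n+q^x/n).
\]
Then $q^w\ll x(n+q^x/n)$. If $w\geq x$, take $F=T^{q^x}-T$.

Otherwise put $s=x-w$, so that $n\geq4c_1B^2xq^s$. Lemma \ref{lem:rank} gives $\alpha_1,\dots,\alpha_J$, linearly independent over $\F_q[z]$, with
\[
J\geq n_Ln/B^2\geq4c_1xq^sn_L .
\]
Let $\beta_1,\dots,\beta_J$ be attached to the same triples. We seek $P_i\in\F_q[z]$ of degree at most $V$ with $\sum_iP_i\beta_i=0$. This is a homogeneous linear system over $\F_q$ in $J(V+1)$ unknowns. By \eqref{eq:dim}, the number of equations is at most $(2V+1)\cdot2c_1xq^sn_L<J(V+1)$. So there is a nontrivial solution.

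Put $G=\sum_iP_i\alpha_i$. Then $G\neq0$, its degree in $z$ is at most $2V$, and its coefficients lie in $\cO_L(c_1xq^w)$. Since $W$ spans the separable extension $L/K$, there is $f\in W$ such that
\[
F=\Tr_{L/K}(fG)\in\F_q[T,z]
\]
is nonzero, the trace being taken coefficientwise. We have $\deg_TF\ll xq^w$ and $\deg_zF\leq2V$. If $\fp\in\cS_\fm\cap\cS_\fl$, then $G\in(\fp(T),\fl(z))$ by Lemma \ref{lem:vanish}. The trace is $\F_q[T,z]$-linear, so the same holds for $F$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write
\[
E=\pi_\phi(x;\ft,\fa)-\delta_{\phi,\ft,\fa}(x)\pi(x),\qquad Z=\frac{q^{x/2}}{\varphi(\ft)} .
\]
By \eqref{eq:trivial} the theorem is trivial for bounded $x$, so we assume that $x>\deg(N\Delta)$. If $Z<1$, then Lemma \ref{lem:cheb} and \eqref{eq:trivial} give $|E|\leq\pi_1+\delta_1\pi(x)\ll q^{x/2}$. Hence we also assume that $Z\geq1$.

In this section $\fm$ is always square-free. We truncate the sieve to the set
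\[
\cM=\{\fm:b(\fm)\leq Z\}.
\]
For $\fl\nmid N$ we have $|\fl|\geq4$ and $b(\fl)\geq|\fl|-1\geq|\fl|^{1/2}$. So $\deg\fm\ll x$ for $\fm\in\cM$. By \eqref{eq:delta-m},
\begin{equation}\label{eq:main-m}
\delta_\fm\,\pi(x)\ll\frac{q^{x/2}}x\cdot\frac Z{b(\fm)} .
\end{equation}

\subsection{The large division fields}

\begin{proposition}\label{prop:tail}
Let $\fm\in\cM$ and $Y=Z/b(\fm)$. Then
\[
\sum_{\fl\nmid\fm,\ b(\fl)>Y}\pi_{\fm\fl}\ll x^{r^2-1}\,q^{x/2}\,Y^{1/\kappa}.
\]
\end{proposition}

\begin{proof}
The sum counts the pairs $(\fp,\fl)$ with $\fp\in\cS_\fm\cap\cS_\fl$, $\fl\nmid\fm$ and $b(\fl)>Y$. We may assume that $\deg\fm\leq x$, since otherwise there are none. Each $\fp$ occurs in at most $\deg\fr_\fp\leq x$ pairs. By Lemma \ref{lem:cheb} and \eqref{eq:main-m}, the sum is therefore at most $x\pi_\fm\ll q^{x/2}(Y+x)$. If $Y^{1/\kappa}\leq6x$, then $Y\ll x^{\kappa-1}Y^{1/\kappa}$ and we are done.

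Suppose that $Y^{1/\kappa}>6x$, and let $y$ be the least integer with $q^y\geq Y^{1/\kappa}$. Then $1\leq y\leq x$ and $y\pi(y)\geq q^y/2>3x\geq\deg(\fm\ft N)$. So there is a prime $\fl_0\nmid\fm\ft N$ of degree $y$. By Lemma \ref{lem:degree},
\[
n_{\fm\fl_0,\ft}\asymp\varphi(\ft)\,b(\fm)\,q^{\kappa y}\asymp q^{x/2}.
\]
Proposition \ref{prop:aux} gives a nonzero $F$ that lies in $(\fp(T),\fl(z))$ for all our pairs, with
\[
\deg_TF\ll x^2q^{x/2},\qquad\deg_zF\ll xY^{1/\kappa}.
\]
We divide the pairs into three types.
\begin{enumerate}
\item[(a)] $\fp(T)\mid F$. There are at most $\deg_TF/x$ such primes $\fp$, and so $O(x^2q^{x/2})$ such pairs.
\item[(b)] $\fl(z)\mid F$. There are at most $\deg_zF$ such primes $\fl$. For each one that occurs we have $\deg\fm\fl\leq x$ and $b(\fm\fl)>Z$, so $\pi_{\fm\fl}\ll q^{x/2}$ by Lemma \ref{lem:cheb} and \eqref{eq:main-m}. This gives $O(xq^{x/2}Y^{1/\kappa})$ pairs.
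\item[(c)] By Lemma \ref{lem:bezout}, the remaining pairs number at most $(q+1)\deg_TF\deg_zF/x\ll x^2q^{x/2}Y^{1/\kappa}$.
\end{enumerate}
Since $r^2-1\geq2$, the proposition follows.
\end{proof}

\subsection{Main term and error term}
For $1/\kappa<\theta\leq1$, put $S(\theta)=\sum_\fm b(\fm)^{-\theta}$. By Lemma \ref{lem:degree},
\begin{equation}\label{eq:euler}
S(\theta)\ll\prod_{\fl\nmid\ft}\big(1+(|\fl|-1)^{-\kappa\theta}\big)\prod_{\fl\mid\ft}\big(1+(|\fl|-1)^{-(\kappa-1)\theta}\big).
\end{equation}

\begin{proposition}\label{prop:rankin}
If $Z\geq1$, then $E\ll x^{r^2-1}q^{x/2}Z^\theta S(\theta)$, uniformly for $1/\kappa<\theta\leq1$.
\end{proposition}

\begin{proof}
Let $\fp\in\cS_1$, and consider the sum of $\mu_q(\fm)$ over the divisors $\fm\in\cM$ of $\fr_\fp$. If $\fr_\fp=1$, it equals $1$. Otherwise choose a prime $\fl\mid\fr_\fp$, and pair each $\fm\mid\fr_\fp/\fl$ with $\fm\fl$. Since $b(\fl)\geq1$, a pair contributes $0$ unless $\fm\in\cM$ and $\fm\fl\notin\cM$. Summing over $\fp$ and using \eqref{eq:criterion} and Proposition \ref{prop:tail}, we get
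\[
\Big|\pi_\phi(x;\ft,\fa)-\sum_{\fm\in\cM}\mu_q(\fm)\pi_\fm\Big|
\leq\sum_{\fm\in\cM}\ \sum_{\substack{\fl\nmid\fm\\ b(\fl)>Z/b(\fm)}}\pi_{\fm\fl}
\ll x^{r^2-1}q^{x/2}\sum_{\fm\in\cM}\Big(\frac Z{b(\fm)}\Big)^\theta .
\]
By Lemma \ref{lem:cheb} and \eqref{eq:main-m},
\[
\Big|\sum_{\fm\in\cM}\mu_q(\fm)\pi_\fm-\delta_{\phi,\ft,\fa}(x)\pi(x)\Big|
\ll q^{x/2}\Big(\sum_{\fm\in\cM}1+\sum_{\fm\notin\cM}\frac Z{b(\fm)}\Big)
\leq q^{x/2}\sum_\fm\Big(\frac Z{b(\fm)}\Big)^\theta .
\]
Adding the two estimates proves the proposition.
\end{proof}

\subsection{Choice of the parameter $\theta$}
Take $\theta=1/\kappa+1/x$. Then $Z^\theta\ll Z^{1/\kappa}$, because $Z\leq q^{x/2}$. The second product in \eqref{eq:euler} is at most $2^{\omega(\ft)}$. Since $\kappa\theta\geq1+1/x$, the first is at most
\[
\prod_\fl\big(1+|\fl|^{-1-1/x}+O(|\fl|^{-2})\big)\ll(1-q^{-1/x})^{-1}\ll x .
\]
Thus $S(\theta)\ll x\,2^{\omega(\ft)}$, and Proposition \ref{prop:rankin} gives $E\ll x^{r^2}2^{\omega(\ft)}q^{x/2}Z^{1/\kappa}$. This proves Theorem \ref{thm:main}. \qed

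\section{Proof of Theorem \ref{thm:range}}\label{sec:range}

If $\delta_{\phi,\ft,\fa}(x)=0$, then $\pi_\phi(x;\ft,\fa)=0$ by Theorem \ref{thm:positive}, and there is nothing to prove. Otherwise the same theorem and the bound $|\ft|/\varphi(\ft)\ll x$ give $\delta_{\phi,\ft,\fa}(x)\pi(x)\gg q^{x/2}Z/x^2$. We have $Z\geq q^{x/2-\deg\ft}\geq1$, so Proposition \ref{prop:rankin} yields
\begin{equation}\label{eq:relative}
\frac{|E|}{\delta_{\phi,\ft,\fa}(x)\pi(x)}\ll x^{r^2+1}\,S(\theta)\,q^{-(1-\theta)(x/2-\deg\ft)}\qquad(1/\kappa<\theta\leq1).
\end{equation}

For (i), take $\theta=1/\kappa+1/x$. Then $S(\theta)\ll x2^{\omega(\ft)}=q^{o(x)}$, and \eqref{eq:relative} is at most $q^{-(1-1/\kappa)\varepsilon x+o(x)}$.

For (ii), suppose first that $\kappa\geq3$, and take $\theta=3/4$. Then $S(\theta)\ll1$ by \eqref{eq:euler}. So \eqref{eq:relative} is $O(1/x)$ when $x/2-\deg\ft\geq C\log x$ with $C$ large.

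If $\kappa=2$, take $\theta=1-1/\log x$, which is at least $3/4$ for large $x$. The first product in \eqref{eq:euler} is then bounded. We have $|\fl|^{-\theta}\ll1/|\fl|$ for $|\fl|\leq x$, and $|\fl|^{-\theta}\ll1/x$ for $|\fl|>x$. Since $\omega(\ft)\leq x$, it follows that $\sum_{\fl\mid\ft}|\fl|^{-\theta}\ll\log\log x$, and hence $S(\theta)\ll x$. So \eqref{eq:relative} is $O(1/x)$ when $x/2-\deg\ft\geq C(\log x)^2$ with $C$ large. \qed

\section{Positivity of density}\label{sec:positive}

\subsection{Proof of Theorem \ref{thm:positive}}
Take $N$ as in Section \ref{subsec:degrees}, and recall the proportions $\delta^{(\fn)}$ from \eqref{eq:partial}. An element as in the theorem exists if and only if $\delta^{(N)}>0$.

If $\delta^{(N)}=0$, then $\delta_{\phi,\ft,\fa}(x)=0$, because $0\leq\delta_{\phi,\ft,\fa}(x)\leq\delta^{(N)}$. For $x>\deg(N\Delta)$, a prime counted by $\pi_\phi(x;\ft,\fa)$ would be unramified in $L_{N,\ft}$, and its Frobenius would be an element of the excluded kind. So $\pi_\phi(x;\ft,\fa)=0$.

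Now suppose that $\delta^{(N)}>0$. Then $\delta^{(N)}\geq1/n_{N,\ft}\gg1/\varphi(\ft)$. Let $\fn$ be a square-free multiple of $N$, and let $\fl\nmid\fn$. By \eqref{eq:open}, the group $H_\fl$ gives a subgroup of $\Gal(L_{\fn\fl,\ft}/K)$ of order $b(\fl)$. This subgroup acts faithfully on $\phi[\fl]$ and trivially on $L_{\fn,\ft}$. It also fixes the constants, since these lie in $\F_{q^B}\subseteq K'$.

The elements of $G_{\fn\fl}(x)$ whose restriction is counted by $\delta^{(\fn)}$ therefore form a union of cosets of this subgroup. At most one element of each coset is trivial on $\phi[\fl]$. Hence $\delta^{(\fn\fl)}\geq(1-1/b(\fl))\,\delta^{(\fn)}$. Passing to the limit, and using Lemma \ref{lem:degree} and $|\fl|\geq4$ for $\fl\nmid N$, we obtain
\[
\delta_{\phi,\ft,\fa}(x)\geq\delta^{(N)}\prod_{\fl\nmid N}\Big(1-\frac1{b(\fl)}\Big)
\gg\frac1{\varphi(\ft)}\prod_{\fl\mid\ft,\ \fl\nmid N}\Big(1-\frac1{|\fl|-1}\Big)\gg\frac1{|\ft|}.
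\]
This proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:least}}
By Theorem \ref{thm:positive}, we have $\delta_{\phi,\ft,\fa}(x_0)>0$ for some $x_0$. The density depends only on $x$ modulo $B$. By Theorem \ref{thm:range}(i), $\pi_\phi(x;\ft,\fa)>0$ for every $x\equiv x_0\pmod B$ that is at least $(2+\varepsilon)\deg\ft$ and is sufficiently large in terms of $\phi$ and $\varepsilon$. The least such $x$ is $(2+\varepsilon)\deg\ft+O_{\phi,\varepsilon}(1)$. \qed

\end{document}
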